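# The Minimax Error of Set Size Distribution Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elements of disjoint sets are sampled with probability $p$, and the fraction $\theta_i$ of sets of size $i$ is estimated from the $N$ sets that were hit. Murai, Ribeiro, Towsley and Wang showed that, for heavy tails and $p<1/2$, the error of unbiased estimators grows exponentially in the largest set size $W$. We determine the error of the best estimator, biased or not. It is given by the largest subharmonic function lying below a Cramér–Rao type bound and a trivial bound. For tail classes defined by an arbitrary generating function, the formula is accurate to a factor $((i+\log N)/p)^{O(1)}$ for all $p$, $N$, $W$ and $i$, provided $\theta_1$ is bounded away from one. We derive explicit error exponents for exponential and heavier tails, a sharp threshold in $W$, and a sharp boundary $i=\frac{p}{4(1-p)}\log N$ between the head of a power law, which can be estimated, and its tail, which cannot.

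## I. Introduction

Sampling the edges of a graph, or the packets on a link, thins a collection of disjoint sets. Recovering the in-degree distribution or the flow size distribution means undoing this thinning, without seeing the sets that were missed entirely.

Murai et al. [1] analyzed this problem through Fisher information. With $q=1-p$, they found that an unbiased estimator of $\theta_i$ has mean squared error (MSE)

$$\Omega\Big(\frac1N\sum_{j\le W}(q/p)^j\theta_j\Big).\tag{1}$$

Their main theorem concerns fixed $i$ and growing $W$. For tails $\theta_j=a^{j}e^{o(j)}$ with $0<a\le1$, it says that the error is exponential in $W$ if $p<a/(1+a)$, and $O(1/N)$ if $p>a/(1+a)$. For lighter tails the error is always $O(1/N)$.

Later work on population recovery [3]–[6] showed, in a closely related model, that biased estimators achieve $N^{-p/q}$ when $p<1/2$. This is optimal up to logarithms for one fixed coordinate of an unrestricted distribution. It leaves open how the optimal error depends on $W$, on the tail and on $i$. We give one formula that covers all three.

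### A. General Observations

- *The Cramér–Rao bound describes the true error only while $W$ is at most a constant multiple of $\log N$.*

Beyond that point biased estimators gain a power of $N$. For unrestricted distributions and $p<1/2$, the error stops growing, apart from logarithmic factors, at $W\approx\frac{q}{4\pi^2p}\log N(\log\log N)^2$.

- *For every $p$, a power law has a head that can be estimated and a tail that cannot.*

The boundary is $i=\frac p{4q}\log N$. This answers negatively the question in [1] of whether the relative error of the tail can be made to fall as fast as that of the head.

### B. Outline

Section II gives the model. Section III states the results and proves the upper bound. Section IV discusses maximum likelihood and the limits of the formula, and Section V reviews earlier work. The remaining proofs are in the Appendices.

## II. Model

### Sampling

Set sizes are i.i.d. with law $\theta$ on $\{1,2,\dots\}$, and $W\le\infty$ is the supremum of the support. For a summable sequence $c$, write

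$$G_c(z)=\sum_jc_jz^j,\qquad (Bc)_k=\sum_jc_j\binom jkp^kq^{j-k}.$$

Then $G_{Bc}(\zeta)=G_c(q+p\zeta)$. Put $G=G_\theta$. The observed sizes $X_1,\dots,X_N$ are i.i.d. with law

$$d_k=(B\theta)_k/(1-G(q)),\qquad k\ge1.$$

Note that $1-G(q)\ge p$. Throughout, $0<p<1$, $N\ge3$, and

$$r=q/p,\qquad L=\log N,\qquad \Lambda=(i+L)/p.$$

### Estimation

For a class $\mathcal C$ of distributions let

$$\mathrm{MSE}_i^*(\mathcal C)=\inf_T\sup_{\theta'\in\mathcal C}\mathbb E_{\theta'}(T-\theta'_i)^2,$$

where $T$ ranges over all estimators. We use a neighborhood of $\theta$ and a larger tail class:

$$\mathcal N(\theta)=\{\theta':|\theta'_j-\theta_j|\le\theta_j/2\ \ \forall j\},\qquad \mathcal T(\theta)=\{\theta':G_{\theta'}(x)\le2G(x)\ \ \forall x\ge1\}.$$

If $\theta$ is the point mass at $W$, then $\mathcal T(\theta)$ is the set $\mathcal P_W$ of all distributions on $\{1,\dots,W\}$. If $\theta$ is an untruncated power law, then $\mathcal T(\theta)$ contains every distribution.

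## III. Results

Let $R\in[1,\infty]$ be the radius of convergence of $G$, and let $\mathcal D=\{|z|<R\}$. Define $g(x)=0$ for $0\le x<1$, $g(x)=\log G(x)$ for $1\le x<R$, and $g(x)=\infty$ for $x\ge R$. Put

$$H(z)=|z|^2+r|1-z|^2=q+\frac{|z-q|^2}p,\qquad Q(z)=\min\{2g(|z|),\ g(H(z))-L\}.$$

The first entry of $Q$ bounds the size of a generating function at $z$. The second bounds the variance of its empirical estimate. Since $H(0)=q/p$, the second entry at $z=0$ is the logarithm of the quantity in (1) when $1\le q/p<R$.

The function $Q\ge -L$ is upper semicontinuous, so there is a **largest subharmonic function $u\le Q$** on $\mathcal D$. Define

$$\mathcal E_i=\inf_{0<\rho<R}\rho^{-2i}e^{u(-\rho)}.\tag{2}$$

To measure how regular $\theta$ is, let

$$\tau_j=\inf_{x\ge1}G(x)x^{-j},\qquad \kappa(\varepsilon)=\sup_{1\le j\le W}\frac{\tau_je^{-\varepsilon j}}{\theta_j}.$$

**Theorem 1.** *There is an absolute constant $C$ such that the following hold for all $\theta$, $p$, $N$ and $1\le i\le W$.*

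1. $\mathrm{MSE}_i^*(\mathcal N(\theta))\le \mathrm{MSE}_i^*(\mathcal T(\theta))\le324\,p^{-2}\mathcal E_i$.
2. $\mathrm{MSE}_i^*(\mathcal T(\theta))\ge(1-\theta_1)^2\Lambda^{-C}\mathcal E_i$.
3. *For every $0<\varepsilon\le p^2/2000$,*
$$\mathrm{MSE}_i^*(\mathcal N(\theta))\ge(1-\theta_1)^2(\varepsilon/\Lambda)^Ce^{-C\Lambda\sqrt\varepsilon}\kappa(\varepsilon)^{-2}\mathcal E_i.$$

Parts 1 and 2 need no regularity. In part 3 one may take $\varepsilon=\Lambda^{-2}/2000$. The loss is then a power of $\Lambda$ whenever $\tau_j/\theta_j$ grows polynomially. This covers power-law, geometric and Poisson tails and their truncations.

For tails lighter than exponential and fixed $i$, the choice $\rho=1$ in (2) gives $\mathcal E_i=O(1/N)$, as in [1]. The other two tail classes of [1] involve the harmonic measure $\omega_a$ of the disc $\{H\le1/a\}$ in the disc $\{|z|<1/a\}$:

$$\omega_1(z)=\min\Big\{1,\ \frac1r\operatorname{Re}\frac{1+z}{1-z}\Big\},\qquad \omega_a(z)=\min\Big\{1,\ \frac{\log|m(z)|}{\log|m(z_0)|}\Big\}\quad(a<1).$$

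Here $m(z)=\frac{az-b}{1-abz}$, $z_0=q-\sqrt{p(1/a-q)}$, and $b\in(0,1)$ solves $b+1/b=(1/a+aq-p)/q$. The points $b/a$ and $1/(ab)$ are inverse in both circles, so $|m|$ is constant on each circle.

For $w>0$, let $u_w$ be the largest subharmonic function on $\mathbb C$ below

$$Q_w(z)=\min\{2w\log^+|az|,\ w\log^+(aH(z))-1\},$$

and put $\beta(w)=-u_w(0)$.

**Theorem 2.** *Fix $p$ and a distribution $\vartheta$ with all $\vartheta_j>0$ and $\log\vartheta_j=j\log a+o(j)$, where $0<a\le1$. Let $\theta$ be $\vartheta$ conditioned on sizes at most $W$. The following hold as $N\to\infty$, for both $\mathcal N(\theta)$ and $\mathcal T(\theta)$.*

1. *If $W/L\to\infty$ ($W=\infty$ is allowed) and $i/L\to\lambda\in[0,\infty)$, then*
$$\mathrm{MSE}_i^*=N^{-\gamma(\lambda)+o(1)},\qquad\gamma(\lambda)=\sup_{0<\rho<1/a}\{\omega_a(-\rho)+2\lambda\log\rho\}.$$
2. *If $i$ is fixed, $p<a/(1+a)$ and $W/L\to w\in(0,\infty)$, then $\mathrm{MSE}_i^*=N^{-\beta(w)+o(1)}$. The function $\beta$ is convex and nonincreasing, and has these properties.*
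   - (a) *It equals the Cramér–Rao exponent $1-w\log(ar)$ for $w\le w_c$ and exceeds it for $w>w_c$, where*
   $$\frac1{\log(r(1+a)^2/a)}\le w_c\le\frac{1-\omega_a(0)}{\log(ar)}.$$
   - (b) *If $a<1$, then $\beta(w)=\omega_a(0)$ for all large $w$.*
   - (c) *If $a=1$, then $\beta(w)=p/q+\exp\big(-2\pi\sqrt{pw/q}+O(w^{1/3})\big)$ as $w\to\infty$.*

The exponent $\gamma(0)=\omega_a(0)$ equals $1$ exactly when $p\ge a/(1+a)$. This is the threshold of [1].

**Corollary 3.** *Fix $p<1/2$, $i$ and $\epsilon\in(0,1)$, and take $a=1$ in $\beta$. Uniformly in $W\ge\max(i,2)$,*

$$\mathrm{MSE}_i^*(\mathcal P_W)=N^{-\beta(W/L)}L^{O(1)}.$$

*Let $W^*=\frac q{4\pi^2p}L(\log L)^2$. For large $N$, the error is $N^{-p/q}L^{O(1)}$ if $W\ge(1+\epsilon)W^*$. It is at most $N^{-p/q}\exp(-L^c)$, for some $c>0$, if $W\le(1-\epsilon)W^*$.*

**Theorem 4.** *Fix any $p\in(0,1)$ and $\epsilon\in(0,1)$. Let $\theta_j\asymp j^{-\alpha}$ for $j\ge1$, with $\alpha>1$, and put $i^*=\frac p{4q}\log N$. There is $c>0$ such that, for large $N$:*

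1. *for every $i\le(1-\epsilon)i^*$, some estimator has MSE at most $N^{-c}$ under every distribution;*
2. *for every $i\ge(1+\epsilon)i^*$, $\mathrm{MSE}_i^*(\mathcal N(\theta))\ge c\,\theta_i^2$.*

### A. Properties of the Envelope

Both bounds in Theorem 1 use the following lemma, proved in Appendix A.

**Lemma 5.**

- (a) $2g(|z|)-L\le u(z)\le2g(|z|)$. *Hence* $\tau_i^2/N\le\mathcal E_i\le\tau_i^2\le1$.
- (b) $u(z)\le u(-|z|)$. *Hence* $\mathcal E_0=e^{u(0)}$.
- (c) $\mathcal E_i\ge\tau_i^2\mathcal E_0$.
- (d) $u(y)\le u(x)+2L\sqrt{x-y}$ *for* $-\frac12\le y\le x\le\frac12$. *Hence* $\mathcal E_i\le e^2(2L^2)^{2i}\mathcal E_0$.

### B. Upper Bound on Estimation Errors

We prove Theorem 1(1). Write $f_j$ for the Taylor coefficients of a function $f$ holomorphic on $\mathcal D$. If $|f|^2\le e^Q$, then $\log|f|^2\le u$. By Cauchy's inequality and Lemma 5(b),

$$|f|^2\le e^Q\text{ on }\mathcal D\quad\Longrightarrow\quad|f_i|^2\le\mathcal E_i.\tag{3}$$

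Fix $0\le i\le W$, so that $\mathcal E_i>0$. There are compact sets $K_1\subset\mathcal D$ and $K_2\subset\{H<R\}\subset\mathcal D$ such that every holomorphic $f$ satisfies

$$|f_i|\le2\sqrt{\mathcal E_i}\,\max\Big\{\max_{K_1}|f|e^{-g(|z|)},\ \sqrt N\max_{K_2}|f|e^{-g(H)/2}\Big\}.$$

Otherwise, Montel's theorem applied along an exhaustion by compact sets would give a function violating (3). By the Hahn–Banach and Riesz theorems, there are complex measures $\mu_1$ on $K_1$ and $\mu_2$ on $K_2$ with

$$f_i=\int f\,d\mu_1+\int f\,d\mu_2\quad\text{for all }f,\qquad\int e^{g(|z|)}d|\mu_1|+\frac1{\sqrt N}\int e^{g(H)/2}d|\mu_2|\le2\sqrt{\mathcal E_i}.$$

Let the true distribution be $\theta'\in\mathcal T(\theta)$, and put

$$F=\frac{G_{\theta'}-G_{\theta'}(q)}{1-G_{\theta'}(q)},\qquad\hat F(z)=\frac1N\sum_{n=1}^N\Big(\frac{z-q}p\Big)^{X_n}.$$

Then $|F(z)|\le3e^{g(|z|)}/p$. On $K_2$ we have $\mathbb E\hat F=F$ and

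$$\operatorname{Var}\hat F(z)\le F(H(z))/N\le2e^{g(H(z))}/(pN).$$

By Minkowski's inequality, $\hat F_i=\operatorname{Re}\int\hat F\,d\mu_2$ estimates $F_i$ with root mean squared error at most $6\sqrt{\mathcal E_i}/p$.

For $i\ge1$ we have $\theta'_i=F_i/(1-F_0)$, with $1-F_0\ge1$. The estimator $T=\hat F_i/\max(1,1-\hat F_0)$ therefore satisfies

$$|T-\theta'_i|\le|\hat F_i-F_i|+\theta'_i|\hat F_0-F_0|.\tag{4}$$

Since $\theta'_i\le2\tau_i$, Lemma 5(c) bounds its root mean squared error by $18\sqrt{\mathcal E_i}/p$. ∎

### C. Lower Bound on Estimation Errors

For the lower bound we show that (3) is nearly attained. It is not enough to find a function that is large at one point, because Cauchy's integral may cancel.

We construct instead a multivalued holomorphic function $\Psi$ that gains $z^i$ on each turn around the origin. Then $z\Psi'-i\Psi$ is single-valued, and its $i$-th coefficient is known exactly. The gain takes place along the negative axis, where $|z|^{2i}\le e^{u}/\mathcal E_i$, so Hörmander's $\bar\partial$ estimate controls the size of $\Psi$. Appendix B gives the details.

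## IV. Discussion

### A. Maximum Likelihood

The estimator above is not explicit. Over $\mathcal P_W$, the maximum likelihood estimator used in [1] has MSE $O(p^{-2}W\mathcal E_i)$ for all $i$. It is thus optimal up to logarithms when $p$ is fixed and $W\le L^{O(1)}$.

To prove this, let $\bar d$ be the empirical law and $\tilde d$ the fitted law. Then

$$\mathrm{KL}(\bar d\|\tilde d)\le\mathrm{KL}(\bar d\|d)\le\chi^2(\bar d\|d),$$

and the last term has mean at most $W/N$. Hence $Z=\sum_k(\tilde d_k^{1/2}-d_k^{1/2})^2$ has mean at most $4W/N$. By Cauchy–Schwarz, the difference $f$ between the fitted and the true $F$ satisfies $|f|^2\le Cp^{-2}(1+NZ)e^Q$. Now apply (3), (4) and Lemma 5(c).

### B. The Logarithmic Gap

Theorem 1 does not give the error up to a constant factor, and formula (2) cannot do so.

Take $p>1/2$ and $R=1$. Then $u=-L\omega_1$ by the three lines theorem, and $\mathcal E_i=(p-q)^{-2i}/N$ for $i\le cL$. The statistic $\binom Xip^{-i}(-r)^{X-i}$ is unbiased for $F_i$. By Stirling's formula it is $O((p-q)^{-i}i^{-1/2})$ uniformly in $X$. So (4) gives an error $O(\mathcal E_i/i)$, and some power of $\Lambda$ is necessary in Theorem 1(2).

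### C. Head and Tail in Practice

The Enron experiments in [1] use up to $N=10^5$ samples. At that size, $i^*\approx1$ for $p=0.25$ and $i^*\approx26$ for $p=0.9$. Theorem 4 is asymptotic, but these values agree with what was observed: almost nothing improved at $p=0.25$, and only the head improved as expected at $p=0.9$.

## V. Conclusions & Related Work

Formula (2) replaces the bound (1) by matching upper and lower bounds for all estimators. The exact logarithmic factors for general $(W,i)$, and a closed form for $w_c$, are not determined here.

Hohn and Veitch [2] observed the threshold $p=1/2$ for particular inversion schemes, and [1] established it for unbiased estimators. Chaudhuri and Pipiras [8] studied non-Gaussian limits of the inversion estimator.

The closest results are due to Polyanskiy, Suresh and Wu [4]; see also Moitra and Saks [3] and De, O'Donnell and Servedio [5]. They treat the mass at zero of an unrestricted distribution, with zero counts visible. For $p<1/2$, [4] places the error between $cN^{-p/q}/\log^2N$ and $N^{-p/q}$. Polyanskiy and Wu [6] obtained the same exponent for counting distinct elements. The value $\gamma(0)=\min(1,p/q)$ for $a=1$, and the use of the three lines theorem, come from this line of work.

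Jana, Polyanskiy and Wu [7] found, for a finite population, polynomial rates for sizes of smaller than logarithmic order and only logarithmic rates for sizes of logarithmic order. Theorem 4 locates this transition exactly in the present model. Its proof adapts the function $\exp(-x\frac{1+z}{1-z})$ from [4], [7].

Obtaining estimators by duality follows [4], [6], and is in the spirit of Donoho and Liu [9]. Subharmonic envelopes and $\bar\partial$ estimates are standard tools for weighted polynomials [10], [11], and weighted potential theory was applied to noisy extrapolation in [12]. The reflection argument in Lemma 5 is the classical method of polarization.

## Appendix A. Proof of Lemma 5

The function $t\mapsto\log G(e^t)$ is convex and vanishes at $0$. So $g(|z|)$ is subharmonic on $\mathcal D$, and

$$g(x)+g(y)\le g(xy)\qquad(x,y\ge1).\tag{5}$$

We use the gluing theorem [13, Thm. 2.4.5] as follows. Let $v\le Q$ be subharmonic on an open set $V\subset\mathcal D$, with $\limsup_{z\to\zeta}v(z)\le u(\zeta)$ for all $\zeta\in\mathcal D\cap\partial V$. The function equal to $\max(u,v)$ on $V$ and to $u$ elsewhere is subharmonic and lies below $Q$. Hence $v\le u$ on $V$.

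**(a)** By (5) and $H\ge|z|^2$, the subharmonic function $2g(|z|)-L$ lies below $Q$. The upper bound is immediate.

**(b)** Let $z^*$ denote reflection in a line through $0$ other than the real axis. Let $V$ be the part of $\mathcal D$ on the same side as $-1$. On $V$ we have $|z^*|=|z|$ and $|1-z^*|\le|1-z|$, so $Q(z^*)\le Q(z)$. Gluing gives $u(z^*)\le u(z)$ on $V$. Every other point of modulus $\rho$ is such a reflection of $-\rho$, which proves the inequality. The maximum principle and upper semicontinuity then give $\mathcal E_0=e^{u(0)}$.

**(c)** For $1<|z|<R$ we have

$$H(1/\bar z)=\frac{1+r|1-z|^2}{|z|^2}\le \frac{H(z)}{|z|^2}.$$

By (5), $Q(1/\bar z)+2g(|z|)\le Q(z)$. Gluing on this annulus gives, for $1<\rho<R$,

$$u(-\rho)\ge u(-1/\rho)+2g(\rho)\ge u(0)+2g(\rho).$$

For $\rho\le1$, the bound $u(-\rho)\ge u(0)+2g(\rho)$ follows from (b). Substitute it in (2).

**(d)** Let $q-p<c<1$, so that $|c|<1$ and $H(c)<1$. Since $|z|$ and $H$ are convex, $Q(c+t(z-c))\le Q(z)$ for $0<t\le1$. By maximality, $u(c+t(z-c))\le u(z)$. Taking $c$ near $1$ shows that $u\le u(x)$ on $[x,1)$.

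In the unit disc slit along $[x,1)$, the harmonic measure of the unit circle at $y$ is

$$\frac4\pi\arctan\sqrt{\frac{x-y}{1-xy}}\le2\sqrt{x-y}.$$

As $-L\le u\le0$ in the unit disc, the two-constants theorem gives the first claim. For the second, take $\rho=1/(2L^2)$ in (2). ∎

## Appendix B. Proof of Theorem 1, Parts 2 and 3

In this appendix $C$ and $c$ denote positive absolute constants. Fix $0<\varepsilon\le p^2/2000$ and put

$$\delta=\frac{2\varepsilon}p,\qquad\eta=\frac{100\delta}p\le\frac1{10},\qquad R_*=\min(R,N),\qquad\phi(z)=q+(1-\eta)(z-q).$$

### A. A Nearly Extremal Function

**Lemma 6.** *There is a function $f$ with real coefficients, holomorphic near $\{|z|\le(1+\delta)R_*\}$, such that $f_0=0$, $f_i>0$, and*

$$(\varepsilon/\Lambda)^Ce^{-C\Lambda\sqrt\varepsilon}\mathcal E_i\le f_i^2\le\mathcal E_i,\tag{6}$$

$$|f(z)|\le G(x)\quad\text{if }|z|\le(1+\delta)x,\ \ 1\le x\le R_*,\tag{7}$$

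$$|f(q+p\zeta)|^2\le G(q+py^2)/N\quad\text{if }|\zeta|\le(1+\delta)y,\ \ 1\le q+py\le R_*.\tag{8}$$

**Proof.** *Step 1: the weight.* If $x\ge1$ and $|z|\le(1+12\delta)x$, then

$$|\phi(z)|\le(1-\eta p+12\delta)x<x.\tag{9}$$

On $D=\{|z|<(1+5\delta)R_*\}$ we may therefore define

$$v(z)=\max_{|\alpha|\le4\delta}u\big(\phi((1+\alpha)z)\big).$$

This function is subharmonic [13, Thm. 2.4.7], and $v\ge-L$.

Let $M=e^{3(i+L)\sqrt\eta}/\mathcal E_i\ge1$ and $S=\{z\in D\setminus\{0\}:|\arg(-z)|\le4\delta\}$. We claim that

$$|z|^{2i}e^{-v(z)}\le M\quad\text{on }S.\tag{10}$$

For $z\in S$ and $\rho=|z|$ we have $v(z)\ge u(\phi(-\rho))$, where $\phi(-\rho)=-\rho+\eta(\rho+q)$. If $\rho\le1/2$, Lemma 5(d) gives $u(\phi(-\rho))\ge u(-\rho)-3L\sqrt\eta$. If $\rho>1/2$, then $\phi(-\rho)=-\rho'$ with $\rho'\ge(1-3\eta)\rho$, and $(1-3\eta)^{2i}\ge e^{-3i\sqrt\eta}$. In both cases (10) follows from (2).

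*Step 2: the $\bar\partial$ equation.* Let $\chi$ be a smooth nondecreasing function of $\arg z$ that rises by $1$ across $|\arg(-z)|\le\delta$ and is integer-valued elsewhere. Choose it with slope at most $2/\delta$. It is multivalued, but $\bar\partial\chi$ is single-valued and $|\bar\partial\chi|\le1/(\delta|z|)$.

Hörmander's theorem [14, Thm. 2.2.1′] states the following in one variable. Let $\Phi_1$ be subharmonic on a planar domain, and let $\Phi_2$ be smooth with $\partial\bar\partial\Phi_2>0$. Then $\bar\partial h=\psi$ has a solution with

$$\int|h|^2e^{-\Phi_1-\Phi_2}\le\int\frac{|\psi|^2e^{-\Phi_1-\Phi_2}}{\partial\bar\partial\Phi_2},$$

whenever the right side is finite. The integrals are with respect to area.

Apply it on $D\setminus\{0\}$ with $\psi=z^i\bar\partial\chi$, $\Phi_1=v+\log|z|^2$ and $\Phi_2=|z|^{2/L}$. Here $0<\Phi_2\le e^4$ and $\partial\bar\partial\Phi_2=L^{-2}|z|^{2/L-2}$. Thus

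$$\int_D\frac{|h|^2e^{-v}}{|z|^2}\le\frac{CL^2}{\delta^2}\int_S\frac{|z|^{2i-2/L}e^{-v}}{|z|^2}\le\frac{CL^3M}\delta.\tag{11}$$

The last step uses (10) for $|z|\ge1/N$, and $|z|^{2i}e^{-v}\le N|z|^2$ for $|z|<1/N$.

*Step 3: the coefficient.* The function $\Psi=\chi z^i-h$ is locally holomorphic, and its branches differ by integer multiples of $z^i$. So $f=z\Psi'-i\Psi$ is single-valued on $D\setminus\{0\}$. We have $fz^{-i-1}=(\Psi z^{-i})'$, and $\Psi z^{-i}=\chi-hz^{-i}$ gains $1$ on each turn. Therefore

$$\oint f(z)z^{-i-1}dz=1.$$

*Step 4: pointwise bounds.* Let $0<|z|\le(1+\delta)R_*$, and let $U$ be the disc with center $z$ and radius $\delta|z|$. If $U$ misses the support of $\bar\partial\chi$, choose the branch with $\chi=0$ on $U$. Otherwise $U\subset S$, and we choose the branch with $0\le\chi\le1$. By (10) and (11),

$$\int_U|\Psi|^2e^{-v}\le C|z|^2L^3M/\delta.$$

The mean value inequalities for $\Psi$ and $\Psi'$ then give

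$$|f(z)|^2\le A^2\exp\big(\sup_Uv\big),\qquad A^2=C(i+1/\delta)^2\delta^{-3}L^3M\ge M.$$

As $z\to0$ we have $|z|^{-2}\int_U|\Psi|^2\to0$, because $i\ge1$, $v$ is bounded near $0$, and (11) is finite. So $f$ extends holomorphically with $f_0=0$ and $|f_i|=1/(2\pi)$.

Divide $f$ by $A$, multiply by a unimodular constant to make $f_i>0$, and average with $\overline{f(\bar z)}$. This gives (6). The last operation preserves bounds of the form (7) and (8), so it remains to bound $\sup_Uv$.

This supremum involves only values $u(\phi(z'))$ with $|z'-z|\le6\delta|z|$. In the setting of (7), inequality (9) gives $|\phi(z')|<x$, so $u(\phi(z'))\le2\log G(x)$. In the setting of (8), $|z|\le(1+\delta)y$, and

$$|\phi(z')-q|\le(1-\eta)(1+8\delta/p)\,py<py.$$

Hence $H(\phi(z'))<q+py^2$ and $u(\phi(z'))\le\log G(q+py^2)-L$. ∎

### B. Two Auxiliary Lemmas

Put $t_j=\tau_je^{-\varepsilon j}$ for $j\ge0$, and $\bar\tau_k=\inf_{y\ge1}G(q+py)y^{-k}$. Note that $\bar\tau_k=0$ for $k>W$.

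**Lemma 7.** *For $1\le k\le W$, we have $\bar\tau_k\le e(k+1)(1+\delta)^k(Bt)_k$.*

**Proof.** The sequence $t$ is an infimum of geometric sequences, so it is log-concave. It is positive exactly for $j\le W$. If a polynomial $P(x)$ has positive log-concave coefficients, then so does $P(x+1)$ [15], [16]. By rescaling, and by truncation when $W=\infty$, the sequence $c=Bt$ is log-concave.

With $y_0=c_{k-1}/c_k$ we thus have $c_ny_0^n\le c_ky_0^k$ for all $n$. Taking $y=y_0k/(k+1)$ gives

$$\inf_{y>0}G_c(y)y^{-k}\le e(k+1)c_k.$$

Now let $y\ge1$. Since $\theta_j\le\tau_j$ and $e^\varepsilon-1\le\delta p$,

$$G(q+py)\le G_t\big(e^\varepsilon(q+py)\big)\le G_c((1+\delta)y).$$

So $\bar\tau_k\le G_c((1+\delta)y)y^{-k}$. This also holds for $0<y<1$, because $\bar\tau_k\le1$ and $G_c\ge t_0=1$. Minimize over $y>0$. ∎

**Lemma 8.** *Let $\pi$ be a set size distribution, and let $\Delta$ satisfy $\sum_j\Delta_j=0$ and $|\Delta_j|\le\pi_j/2$. Suppose that $|(B\Delta)_k|\le x_k+y_k$ for $k\ge1$, where $x_k,y_k\ge0$ and, with $0/0=0$,*

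$$\sum_{k\ge1}\frac{x_k^2}{(B\pi)_k}+\sum_{k\ge1}y_k\le\frac p{64N}.$$

*Then every estimator of the $i$-th coordinate has MSE at least $\Delta_i^2/16$ under $\pi$ or under $\pi+\Delta$.*

**Proof.** If $|s|\le x+y$, then

$$(\sqrt{b+s}-\sqrt b)^2\le\min(|s|,s^2/b)\le4x^2/b+2y.$$

So the vectors $(\sqrt{(B\pi)_k})_{k\ge1}$ and $(\sqrt{(B\pi+B\Delta)_k})_{k\ge1}$ are at squared distance at most $p/(16N)$. Their squared norms are at least $p$, so normalizing them multiplies this by at most $4/p$.

The laws of the $N$ observations therefore have squared Hellinger distance at most $1/4$, and total variation distance at most $1/2$. Le Cam's bound $\frac18\Delta_i^2(1-\mathrm{TV})$ completes the proof. ∎

### C. Completing the Proof

Assume $\theta_1<1$. Let $\pi$ be any distribution with $\pi_j\ge t_j/K$ for all $j\ge1$, where $K\ge1$. Take $f$ from Lemma 6. Cauchy's inequality applied to (7) and (8) gives

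$$|f_j|\le(1+\delta)^{-j}\Big(\tau_j+\frac1N\Big),\qquad|(Bf)_k|\le(1+\delta)^{-k}\Big(\sqrt{\frac{\bar\tau_k}N}+\frac1N\Big).\tag{12}$$

Here the restricted ranges of $x$ and $y$ cost only the terms $1/N$. Indeed, if $R_*=R$, the omitted values give $G=\infty$. If $R_*=N$, use the inequality $P(N)N^{-j}\le1/N+P(x)x^{-j}$. It holds for every probability generating function $P$ and $x\ge N$, by splitting the series at $j$.

Let $\tilde f_j$ be $f_j$ clipped to $[-t_j,t_j]$, and let $s=\sum_j\tilde f_j$. Using (12), $e^\varepsilon\le1+\delta$, $|f(1)|\le N^{-1/2}$ and $f_i\le\tau_i$, we get

$$\sum_j|f_j-\tilde f_j|\le\frac1{\delta N},\qquad|s|\le\frac2{\delta\sqrt N},\qquad\tilde f_i\ge e^{-\varepsilon i}f_i.$$

Choose $n\in\{1,2\}\setminus\{i\}$, and let $\mathbf e_n$ be the unit vector at $n$. Since $\tau_1\ge\tau_2\ge1-\theta_1$, we have $\pi_n\ge(1-\theta_1)/(2K)$. Put

$$\Delta=\nu(\tilde f-s\,\mathbf e_n),\qquad\nu=c\,p\,\delta(1-\theta_1)/K.$$

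Then $\sum_j\Delta_j=0$, and $|\Delta_j|\le\pi_j/2$ if $c$ is small. In Lemma 8 take

$$x_k=\nu(1+\delta)^{-k}\sqrt{\bar\tau_k/N}+\nu|s|(B\mathbf e_n)_k,\qquad y_k=\frac{\nu(1+\delta)^{-k}}N+\nu\,|(B(f-\tilde f))_k|.$$

For $k\ge1$ we have $(B\pi)_k\ge(Bt)_k/K$ and $(B\pi)_k\ge\pi_n(B\mathbf e_n)_k$. With Lemma 7 this gives

$$\sum_k\frac{x_k^2}{(B\pi)_k}\le\frac{C\nu^2(K+1/\pi_n)}{\delta^2N},\qquad\sum_ky_k\le\frac{2\nu}{\delta N}.$$

So Lemma 8 applies for small $c$. By (6), every estimator has MSE at least

$$(1-\theta_1)^2K^{-2}(\varepsilon/\Lambda)^Ce^{-C\Lambda\sqrt\varepsilon}\mathcal E_i$$

under $\pi$ or $\pi+\Delta$.

For part 3 we may assume $\kappa(\varepsilon)<\infty$. Take $\pi=\theta$ and $K=2\kappa(\varepsilon)$.

For part 2 take $\varepsilon=\Lambda^{-2}/2000$, $K=3/\varepsilon$, and $\pi_j=(1-s_0)\theta_j+t_j/K$ for $j\ge1$, where $s_0=\sum_{j\ge1}t_j/K$. For $x\ge1$ we have $\tau_jx^j\le G(x)$, so $\sum_{j\ge1}t_jx^j\le G(x)/\varepsilon$. Hence $s_0\le1/3$, and on $[1,\infty)$ we have $G_\pi\le\frac43G$ and $G_{\pi+\Delta}\le2G$. Both distributions lie in $\mathcal T(\theta)$. ∎

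## Appendix C. Proofs of Theorem 2 and Corollary 3

From here on, constants may depend on the fixed parameters.

### A. The Envelope $u_w$ for Large $w$

Hadamard's three circles theorem in the variable $m(z)$ gives $u_w\le-\omega_a$ on $\{|z|<1/a\}$. For $a=1$ the three lines theorem in $\frac{1+z}{1-z}$ does the same. We now prove lower bounds.

**Case $a<1$.** Let $V=-\omega_a$ for $|z|\le1/a$, and $V=2w\log|az|$ outside. For large $w$, the radial derivative jumps upward at $|z|=1/a$, so $V$ is subharmonic. It lies below the first entry of $Q_w$.

For large $w$ it also lies below the second entry. Inside the disc, $1-\omega_a\le w\log^+(aH)$, since $1-\omega_a$ is Lipschitz and vanishes where $aH\le1$. Outside, use $aH\ge|az|^2/a$ and $w\log(1/a)\ge1$. Thus $u_w\ge V$, which proves 2(b).

**Case $a=1$.** Let $s=\frac{1+z}{1-z}$, with real part $x$ and imaginary part $y$. Then

$$|z|^2=1-\frac{4x}{|s+1|^2},\qquad H=1+\frac{4(r-x)}{|s+1|^2},\qquad\frac H{|z|^2}=1+\frac{4r}{|s-1|^2}.\tag{13}$$

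Put $Y_0=2\sqrt{rw}$, $\xi=Y_0^{-1/3}$ and $Y=Y_0(1-A\xi)$. Here $A$ is a large constant, and $w$ is large in terms of $A$. On the strip $0\le x\le r$ define

$$P(s)=\xi^2\log\big|1+e^{-\pi Y/r}\sin(\pi s/r)\big|.$$

The sine has nonnegative real part on the strip. So $P$ is harmonic and nonnegative, and its first and second derivatives are $O(\xi^2)$. Also $P>1$ for $|y|\ge Y+C\xi^{-2}$. These constants do not depend on $A$.

Write $P_0(y)$ for the value of $P$ on $x=0$, and define

$$\psi=\begin{cases}\big(1-x/r-P(s)\big)_+,&0\le x\le r,\\[2pt]\big((1+C_1\xi x)^2-P_0(y)\big)_+,&-1/(C_1\xi)\le x\le0,\\[2pt]0,&\text{otherwise.}\end{cases}$$

Choose $C_1$ so that $2C_1^2\xi^2\ge|P_0''|$. Then $\psi$ is continuous, compactly supported in $s$, between $0$ and $1$, and subharmonic off the line $x=0$. Since $\xi^{-2}=Y_0\xi$, for large $A$ its support satisfies

$$|s\pm1|^2\le\frac{4rw}{1+A\xi}.\tag{14}$$

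Let $V=\psi-1+2w\log^+|z|$. At points where $\psi=0$, the sub-mean inequality for $V$ follows from $\psi\ge0$. At points of $x=0$ where $\psi>0$, the jump of $\partial V/\partial x$ is

$$\frac{4w}{1+y^2}-\frac1r-2C_1\xi+O(\xi^2).$$

By (14) this is positive for large $A$. Hence $V$ is subharmonic on $\mathbb C$.

Since $\psi\le1$, $V$ lies below the first entry of $Q_w$. For the second entry we need $\psi\le w\log^+H-2w\log^+|z|$. The right side is nonnegative. On the support of $\psi$, with $\ell=\min(1,1-x/r)$, formulas (13) and (14) bound it below by

$$w\log\big(1+(1+A\xi)\ell/w\big)\ge\ell\ge\psi,$$

because $1/w=O(\xi^6)$. Thus $u_w\ge V$. On the negative axis this gives

$$u_w(-\rho)\ge-\omega_1(-\rho)-e^{-\pi Y/r}\quad(0\le\rho\le1),\qquad u_w(-\rho)\ge2w\log\rho-2C_1\xi\quad(\rho>1).\tag{15}$$

Now let $r>1$. The value $\rho=0$ in (15) gives the upper bound on $\beta$ in 2(c).

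For the lower bound, $u_w+x/r$ is subharmonic and bounded above on the strip, and nonpositive on its boundary. On the segment $x=0$, $Y_0+1\le y\le Y_0+2$, formula (13) gives

$$u_w\le Y_0^2/y^2-1\le-c/Y_0.$$

This segment has harmonic measure at least $ce^{-\pi Y_0/r}$ at $s=1$. Hence $\beta(w)\ge1/r+cY_0^{-1}e^{-\pi Y_0/r}$. Since $\pi Y_0/r=2\pi\sqrt{pw/q}$, this proves 2(c).

### B. The Exponents

Taking $x=\max(1,e^{-\varepsilon/2}/a)$ in the definition of $\tau_j$ shows that, for each $\varepsilon$, $\kappa(\varepsilon)$ is bounded uniformly in $W$. In Theorem 1 let $N\to\infty$ and then $\varepsilon\to0$. This gives $\mathrm{MSE}_i^*=N^{o(1)}\mathcal E_i$ whenever $i=O(L)$.

*Part 1.* Take $a<a'<1$, or $a'=1$ if $a=1$. Then $g\le C$ on $[0,1/a')$, uniformly in $W$. Hadamard's theorem gives $u\le C-L\omega_{a'}$. Fix $\rho$ in (2) and let $a'\to a$. This yields $\mathcal E_i\le N^{-\gamma(\lambda)+o(1)}$.

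Conversely, fix a large $w>\lambda$. The term of $G$ with index $\lceil wL\rceil$ shows that $g(x)\ge wL\log^+(ax)-o(L)$, uniformly in $x$. Hence $u\ge Lu_w-o(L)$.

Insert the lower bounds on $u_w$ from Section A into (2). Values $\rho\ge1/a$ are covered because $w>\lambda$ and $\gamma(\lambda)\ge2\lambda\log(1/a)$. The function $\gamma$ is continuous, being finite, convex and lower semicontinuous on $[0,\infty)$. Letting $N\to\infty$ and then $w\to\infty$ gives $\mathcal E_i\ge N^{-\gamma(\lambda)-o(1)}$.

*Part 2.* Here $g(x)=W\log^+(ax)+o(W)$ uniformly in $x$, so $u=Lu_{W/L}+o(L)$. By Lemma 5(c) and (d), $\mathcal E_i=N^{-\beta(W/L)+o(1)}$.

The obstacle $Q_w$ is concave and nondecreasing in $w$. Convex combinations of subharmonic functions are subharmonic, so $u_w$ has the same properties. Thus $\beta$ is convex, nonincreasing and continuous on $(0,\infty)$.

The inequality $u_w(0)\le Q_w(0)$ gives $\beta(w)\ge1-w\log(ar)$. For the reverse inequality, consider the subharmonic function $w\log(ar|1-z|^2)-1$. We have

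$$r|1-z|^2\le H,\qquad|1-z|\le(1+1/a)\max(1,|az|).$$

So this function lies below $Q_w$ when $w\log(r(1+a)^2/a)\le1$, and equality holds for such $w$. By convexity the set of equality is an interval $(0,w_c]$. The upper bound on $w_c$ follows from $\beta\ge\omega_a(0)$. This proves 2(a). ∎

### C. Proof of Corollary 3

Let $\theta$ be the point mass at $W$. Then $g=W\log^+$, $u=Lu_{W/L}$ and $\tau_i=1$. Theorem 1 and Lemma 5(c), (d) give the first formula.

At $W=(1\pm\epsilon)W^*$, Theorem 2(2c) gives

$$L\big(\beta(W/L)-p/q\big)=L^{1-\sqrt{1\pm\epsilon}+o(1)}.$$

The remaining claims follow because $\beta\ge p/q$ is nonincreasing. ∎

## Appendix D. Proof of Theorem 4

*Part 1.* Here $R=1$ and $u=-L\omega_1$. For $\rho=1-y$ and $i\le(1-\epsilon)L/(4r)$,

$$\omega_1(-\rho)+\frac{2i}L\log\rho\ge\frac{\epsilon y}{2r}-O(y^2).$$

Fix a small $y>0$ and apply Theorem 1(1).

*Part 2.* Let $\phi(z)=q+(1-\eta)(z-q)$ for a small constant $\eta$, and put

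$$f(z)=\exp\Big(-x\,\frac{1+\phi(z)}{1-\phi(z)}\Big),\qquad x=(2+\epsilon)i^*.$$

On $\{|z-q|\le p\}$ the fraction has real part at least $r$, so $|f|^2\le N^{-1-\epsilon/2}$ there.

For $\rho\le1+\eta p$, the fraction maps $\{|z|\le\rho\}$ to a disc whose leftmost point is the image of $-\rho$. Hence $\max_{|z|=\rho}|f|=f(-\rho)$. As $\eta\to0$, the function $x^{-1}\log f(-\rho)$ has value tending to $0$ and derivative tending to $1/2$ at $\rho=1$. We can therefore fix $\eta$, and then $\rho_1\in(1,1+\eta p)$, so that

$$f(-1)\ge N^{-\epsilon/16},\qquad|f_j|\le f(-1)\rho_1^{J-j},\qquad J=(1+2\epsilon/3)i^*.$$

Let $f_n$ be a coefficient of largest modulus. Since $\sum_j|f_j|\ge f(-1)$, we have $|f_n|\ge cf(-1)/L$. It follows that $n\le J+O(\log L)<i$ for large $N$. Define $\Delta$ by

$$G_\Delta(z)=\nu\theta_i\,\frac{z^{i-n}f(z)-f(1)z}{f_n},$$

where $\nu\le1$ is a small positive constant. Then $\Delta_0=0$, $\sum_j\Delta_j=0$ and $\Delta_i=\nu\theta_i$. Moreover,

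$$|\Delta_j|\le2\nu\theta_i\ \text{ for all }j,\qquad|\Delta_j|\le C\nu L\theta_i\rho_1^{-j/3}\ \text{ for }j>3i.$$

Since $\theta_j\asymp j^{-\alpha}$, this gives $|\Delta_j|\le\theta_j/2$ for small $\nu$ and large $N$. For a large constant $C'$, it also gives

$$\sum_{k>C'i}|(B\Delta)_k|\le\sum_{j>C'i}|\Delta_j|\le N^{-2}.$$

Parseval's identity on the circle $|z-q|=p$ gives $\sum_k(B\Delta)_k^2\le C\theta_i^2N^{-1-\epsilon/4}$. The single term $j=\lceil k/p\rceil$ shows that $(B\theta)_k\ge ck^{-\alpha-1}$. Hence

$$\sum_{1\le k\le C'i}\frac{(B\Delta)_k^2}{(B\theta)_k}\le Ci^{1-\alpha}N^{-1-\epsilon/4}=o(1/N).$$

Lemma 8 now gives $\mathrm{MSE}_i^*(\mathcal N(\theta))\ge\nu^2\theta_i^2/16$. ∎
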